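\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}

\title{Infinite families of exotically knotted complex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every compact, connected, oriented surface with boundary, other than the disk, has infinitely many holomorphic embeddings in the 4-ball that are topologically isotopic, are pairwise smoothly inequivalent, and have transversely isotopic boundaries. The examples come from cabling an annulus whose Dehn twist extends over the 4-ball topologically but not smoothly. We also obtain infinite families of exotic proper complex curves in $\cc^2$, and infinitely many exotic Stein fillings of one contact 3-manifold that are all homotopy equivalent to $S^2$.
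\end{abstract}

\maketitle

\section{Introduction}

Call two smooth surfaces in a 4-manifold \emph{smoothly equivalent} if some ambient diffeomorphism carries one to the other, with no condition on boundaries or orientations. They are \emph{exotic} if they are isotopic through ambient homeomorphisms and are not smoothly equivalent. Hayden \cite{H1} discovered that complex curves can be exotic. He constructed exotic pairs of holomorphic surfaces of each genus in $B^4\subset\cc^2$, and noted that his method gives arbitrarily large finite families. Infinite families of exotic \emph{smooth} surfaces in $B^4$ are known in positive genus by Juh\'asz--Miller--Zemke \cite{JMZ}, and for disks by Guth--Hayden--Kang--Park \cite[\S5]{GHKP}. Neither construction is known to yield complex curves.

This leaves the possibility that a transverse link bounds only finitely many complex curves in each topological isotopy class, up to smooth equivalence. We show that this fails for every type of surface, with the possible exception of the disk.

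\subsection{Main result}

\begin{mainthm}\label{thm:main}
Let $F$ be a compact, connected, oriented surface with nonempty boundary, other than the disk. There are infinitely many hyperbolic links, each with a transverse representative $K\subset(S^3,\xi_\st)$ that bounds an infinite sequence of symplectic surfaces $S_1,S_2,\ldots$ in $(B^4,\omega_\st)$, all diffeomorphic to $F$, with the following properties.
\begin{enumerate}
\item[(a)] The $S_i$ are topologically isotopic rel boundary, and $\pi_1(B^4\setminus S_i)\cong\zz$.
\item[(b)] No two of the $S_i$ are smoothly equivalent. If $\chi(F)<0$, then the double branched covers of $B^4$ along the $S_i$ have pairwise nondiffeomorphic interiors.
\item[(c)] Each $S_i$ is smoothly equivalent to the intersection of $B^4$ with a smooth algebraic curve in $\cc^2$, and this intersection has boundary transversely isotopic to $K$.
\end{enumerate}
\end{mainthm}

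In particular, for every $g\geq1$, the pairs of genus $g$ complex curves in \cite[Theorem~A]{H1} can be replaced by infinite families. The construction twists along an essential circle in the surface, so it says nothing about disks. We have not been able to settle that case.

\begin{ques}
Can a transverse knot bound infinitely many smoothly inequivalent symplectic disks in $B^4$?
\end{ques}

\subsection{Curves in $\cc^2$ and Stein fillings}

In \cite{H2}, Hayden found exotic pairs of proper complex curves in $\cc^2$. These too can be upgraded to infinite families when the Euler characteristic is negative.

\begin{mainthm}\label{thm:plane}
If $F$ is as above and $\chi(F)<0$, then $\cc^2$ contains infinitely many pairwise exotic, properly embedded complex curves diffeomorphic to the interior of $F$.
\end{mainthm}

Infinite families of exotic Stein fillings were first constructed by Akhmedov--Etnyre--Mark--Smith \cite{AEMS}. The smallest ones we know of have $b_2=2$ and are due to Akbulut--Yasui \cite{AY}. The recent infinite families of small fillings of Baykur \cite{Bay} and Ozbagci \cite{Ozb} consist of pairwise nonhomeomorphic manifolds. The branched covers of our annuli lead to simply connected examples with $b_2=1$.

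\begin{mainthm}\label{thm:stein}
There is a closed contact 3-manifold with infinitely many Stein fillings that are homotopy equivalent to $S^2$, mutually homeomorphic, and pairwise nondiffeomorphic.
\end{mainthm}

\subsection{Comparison with earlier work}

We begin with a symplectic annulus $A\subset B^4$ whose core is a topologically slice knot $J$ with framing $-1$. A slice disk for $J$ acts as a topological vanishing cycle, so the Dehn twist of $A$ extends to a homeomorphism of $B^4$ rel boundary. The twist does not move $A$ as a set, but it does move a $(2,1)$-cable of $A$. Its iterates give infinitely many symplectic annuli with a common boundary. To distinguish them, we attach a band and pass to double branched covers. The Stein structures pulled back from $\cc^2$ have $c_1=0$ and are of no help. Instead we use different Legendrian representatives of $J$ in the two sheets of the cover, which makes the divisibility of $c_1$ grow with the number of twists.

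Several ingredients come from elsewhere. Rebraiding parallel sheets of a symplectic surface goes back to Fintushel--Stern \cite{FS} and Auroux--Donaldson--Katzarkov \cite{ADK}. Baykur--Van Horn-Morris \cite{BV} found links bounding infinitely many complex annuli, which are distinguished topologically. Satellites of surfaces are used to produce exotic smooth disks in \cite{GHKP}. The detection of torus twists by Chern classes of Stein handlebodies is due to Akbulut--Yasui \cite{AY} and Yasui \cite{Yas}. Boundary symmetries are removed following Akbulut--Ruberman \cite{AR}. The passage from symplectic surfaces to complex curves is that of \cite{H1,H2}. The new step is the cabled annulus, which makes such a twist at once symplectic, topologically trivial and smoothly detectable inside $B^4$.

\smallskip
\emph{Organization.} In \S\ref{sec:top} we construct the annuli and compare them topologically and smoothly. In \S\ref{sec:symp} we make them symplectic and prove parts (a) and (b) of Theorem~\ref{thm:main}. In \S\ref{sec:complex} we prove part (c) and Theorems~\ref{thm:plane} and~\ref{thm:stein}.

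\smallskip
\emph{Conventions.} We write $\Sigma(S)$ for the double branched cover of $B^4$ along $S$. Corners are smoothed without comment, $S^1=\rr/2\pi\zz$, and $D^2$ is the unit disk in $\cc$. Bands are always compatible with orientations. The framings of such bands with a given core form a $\zz$-torsor, with the sign convention that the positive Hopf band has framing $-1$.

\section{The topological construction}\label{sec:top}

\subsection{Cabled annuli}

Let $N=S^1\times D^2\times[-1,1]$, with coordinates $(x,w,s)$, and fix a small disk $d\subset\partial D^2\times(-1,0)$. Let $J$ be a knot in the boundary of a 4-ball $B'$. Glue $N$ to $B'$ by an orientation-reversing diffeomorphism from $S^1\times d$ to a tubular neighborhood of $J$ that takes $S^1\times\{pt\}$ to the $(-1)$-framed longitude. Call the result $B_J$. Since $N\cong(S^1\times d)\times[0,1]$, the manifold $B_J$ is a 4-ball. The annulus
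\[A=S^1\times\{0\}\times[-1,1]\subset B_J\]
is obtained by pushing in an annulus in $S^3$ with core $J$ and framing $-1$.

Fix a smooth function $\rho\colon[-1,1]\to[0,1]$ equal to $0$ for $s\leq\frac14$ and to $1$ for $s\geq\frac34$. With $\epsilon=\frac14$, set
\begin{equation}\label{eq:An}
A_n=\{(x,w,s)\in N: w^2=\epsilon^2e^{i(x+2\pi n\rho(s))}\},\qquad n\in\zz.
\end{equation}
Each $A_n$ is an annulus that double covers $A$. The boundary $L=L_-\cup L_+$, with $L_\pm\subset\{s=\pm1\}$, does not depend on $n$. The map
\[\Phi(x,w,s)=(x-2\pi\rho(s),w,s)\]
extends by the identity to a diffeomorphism of $B_J$, and $\Phi^n(A_0)=A_n$. It fixes $L$ pointwise, but on $\partial B_J$ it is a twist along the torus $S^1\times\partial D^2\times\{\frac12\}$.

The complement $N\setminus A_0$ is the product of an interval with the complement of the $(2,1)$-curve in a solid torus. Gluing on $B'$ kills the longitude of this solid torus, which leaves the group of the unknot $T_{2,1}$. Hence
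\begin{equation}\label{eq:group}
\pi_1(B_J\setminus A_n)\cong\zz.
\end{equation}

\subsection{Topological isotopy}

\begin{prop}\label{prop:top}
If $J$ is topologically slice, then there is an odd integer $q$ such that the annuli $A_n$ with $n\in q\zz$ are topologically isotopic rel boundary.
\end{prop}

\begin{proof}
First let $J$ be the unknot $O$, so that $A$ is a pushed-in Hopf band. There is a diffeomorphism $G$ of $B_O$ that is the identity near the boundary and restricts to a Dehn twist on $A$ (cf.\ \cite{HY}). To see this, regard $A$ as a page of the Hopf open book in an inner sphere, together with the product of the binding and a collar. The open book flow is an isotopy of $S^3$ that fixes the binding and ends with the monodromy. Run this isotopy along the collar, and extend over the inner ball.

After an isotopy, and after inverting $G$ if necessary, $G$ agrees with $\Phi$ on $A$. By uniqueness of tubular neighborhoods, we may assume that for $|w|\leq\frac12$,
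\[G(x,w,s)=(x-2\pi\rho(s),\,u(x,s)w,\,s),\]
where $u\colon A\to U(1)$ equals $1$ near $\partial A$. Such maps are classified up to homotopy by $H^1(A,\partial A)\cong\zz$, so we may take $u=e^{2\pi ik\rho(s)}$ for some $k\in\zz$. Then $G(A_n)=A_{n+q}$ for all $n$, where $q=2k+1$.

Now let $J$ be any topologically slice knot. Its $0$-framed tubular neighborhood extends to a topologically embedded 2-handle $H\cong D^2\times D^2$ in $B'$. For the unknot, $B'$ is itself such a handle. So there is a homeomorphism $N\cup H\cong B_O$ that is the identity on $N$. Transport $G$ to $N\cup H$. It is the identity on $\partial(N\cup H)$, so it extends by the identity to a homeomorphism of $B_J$ that fixes $\partial B_J$ and takes $A_n$ to $A_{n+q}$. By the Alexander trick, this homeomorphism is isotopic to the identity rel boundary.
\end{proof}

From now on, $J$ is the positive untwisted Whitehead double of the right-handed trefoil, and $B^4=B_J$. Since $J$ has Alexander polynomial $1$, it is topologically slice \cite{FQ}. It also has a Legendrian representative with $\tb=1$ and $\rot=0$ \cite{R3,AM}. Stabilizing twice gives, for either orientation of $J$, Legendrian representatives $\Lambda_+$ and $\Lambda_-$ with
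\[\tb(\Lambda_\pm)=-1,\qquad\rot(\Lambda_\pm)=\pm2.\]
These are the only properties of $J$ that we use.

\subsection{The branched covers}

Let $e_1,e_2$ be the standard basis of $H_1(T^2)=\zz^2$, and use coordinates $(\varphi,\theta)=(\varphi_1,\varphi_2,\theta)$ on $T^2\times\partial D^2$. Let $I\subset\partial D^2$ be an oriented arc and $v\in\zz^2$. A \emph{twist in the direction $v$ over $I$} is a diffeomorphism
\[(\varphi,\theta)\mapsto(\varphi+g(\theta),\theta)\]
supported in $T^2\times I$, where $g\colon I\to\rr^2$ runs from $0$ to $2\pi v$. Any two such twists are isotopic through twists.

\begin{lem}\label{lem:cover}
The manifold $W=\Sigma(A_0)$ is obtained from $T^2\times D^2$ by attaching 2-handles $h_1,h_2$ along $\ell_1\#J$ and $\ell_2\#J$ with framing $-1$. Here $\ell_i\subset T^2\times\{\theta_i\}$ is a linear circle in the class $e_i$, we have $\theta_1\neq\theta_2$, and framings are measured against the sum of the torus framing of $\ell_i$ and the Seifert framing of $J$.

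Moreover, $\Phi^n$ lifts to a diffeomorphism $W\to\Sigma(A_n)$ whose restriction to $Y=\partial W=\partial\Sigma(A_n)$ is $f^n$, where $f$ is a twist in the direction $e_2-e_1$ over an arc $I$ that misses $\theta_1$ and $\theta_2$.
\end{lem}

\begin{proof}
The double cover $\tilde N$ of $N$ along $A_0$ is given by $y^2=w^2-\epsilon^2e^{ix}$. Put $p_1=w+y$ and $p_2=w-y$, so that
\[p_1p_2=\epsilon^2e^{ix},\qquad p_1+p_2=2w.\]
Then $\varphi_i=\arg p_i$, $r=\log|p_1/p_2|$ and $s$ are coordinates on $\tilde N$. The condition $|w|\leq1$ reads $\epsilon^2(\cosh r+\cos(\varphi_1-\varphi_2))\leq2$, so it confines $r$ to a symmetric interval. Rescaling this interval to $[-1,1]$ identifies $\tilde N$ with $T^2\times[-1,1]^2\cong T^2\times D^2$.

The sides $r=\pm1$ are the two lifts of $\{|w|=1\}$. On $r=-1$ we have $p_2\approx2w$, and on $r=1$ we have $p_1\approx2w$. After a small isotopy of the coordinates,
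\[(\varphi_1,\varphi_2)=(x-\arg w,\ \arg w)\ \text{ on } r=-1,\qquad
(\varphi_1,\varphi_2)=(\arg w,\ x-\arg w)\ \text{ on } r=1.\]
Thus the $x$-circles lift to linear circles in the class $e_1$ on the first side, and in the class $e_2$ on the second. In particular, $S^1\times d$ lifts to neighborhoods of circles $\ell_1,\ell_2$ as in the statement, and its product framing lifts to their torus framings. The manifold $W$ is obtained by gluing a copy of $B'$ to each of these neighborhoods.

Gluing $B'$ along a solid torus amounts to attaching $S^1\times D^2\times[0,1]$ to $\tilde N\sqcup B'$. This piece splits into a 1-handle and a 2-handle. The 1-handle forms the boundary sum $\tilde N\natural B'\cong\tilde N$. The 2-handle is then attached along $\ell_i\#J$, for a suitable orientation of $J$, with the sum of the two framings, namely $0+(-1)$. This proves the first claim. The identification changes nothing outside small neighborhoods of $\ell_1$ and $\ell_2$.

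Let $I$ be the arc in $\partial[-1,1]^2$ that starts at $(r,s)=(-1,0)$, runs up and across the top, and descends to $(1,0)$. The lift of $\Phi|_{S^3}$ translates $T^2$ by $-2\pi\rho(s)e_1$ on the side $r=-1$ and by $-2\pi\rho(s)e_2$ on the side $r=1$, and it is the identity elsewhere. Along $I$, the translation vector therefore changes by $-2\pi e_1$ on the way up and by $2\pi e_2$ on the way down.
\end{proof}

Next we choose two arcs with endpoints on $L$. The sphere $\{x_0\}\times\partial(D^2\times[-1,1])$ meets each of $L_+$ and $L_-$ in two points. Both arcs lie in this sphere, miss $\{x_0\}\times d$, and are vertical on the side $|w|=1$.
\begin{itemize}
\item The arc $\alpha_1$ runs from $L_-$ once up the side to $L_+$.
\item The arc $\alpha_2$ starts at one point of $L_+$, runs down the side, crosses the bottom face between the two points of $L_-$, and runs back up to the other point of $L_+$.
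\end{itemize}
Attaching a band to $A_n$ along $\alpha_1$ gives a one-holed torus. Attaching one along $\alpha_2$ gives a pair of pants.

The preimage of $\alpha_j$ is a circle $\kappa_j\subset T^2\times\partial D^2$, and
\begin{equation}\label{eq:degree}
\text{the projection }\kappa_j\to\partial D^2\text{ has degree }\pm j.
\end{equation}
Indeed, the two lifts of $\alpha_1$ run up opposite sides of the square $[-1,1]^2$. Passing between the two points of $L_-$ changes the sign of $r$, so each lift of $\alpha_2$ runs once around the square. The two lifts are exchanged by the deck transformation, which negates $r$, and $\kappa_2$ is one lift followed by the reverse of the other.

\subsection{The smooth obstruction}

We use the adjunction inequality in the following form.

\begin{thm}[{\cite{LM,AM}, \cite[Theorem~11.4.7]{GS}}]\label{thm:adj}
If $X$ is a Stein domain and $C\subset X$ is a smoothly embedded, closed, connected, oriented surface of positive genus, then $|\langle c_1(X),[C]\rangle|+[C]\cdot[C]\leq2g(C)-2$.
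\end{thm}

Let $X$ be an oriented 4-manifold with $H_2(X)$ finitely generated. Call a homomorphism $k\colon H_2(X)\to\zz$ \emph{admissible} if
\[|k([C])|+[C]\cdot[C]\leq2g(C)-2\]
for all such surfaces $C$ in the interior of $X$. The \emph{divisibility} of $k$ is the nonnegative generator of its image. Let $m(X)$ be the supremum of the divisibilities of admissible homomorphisms, or $0$ if there are none.

\begin{lem}\label{lem:m}
\begin{enumerate}
\item[(i)] The number $m(X)$ is finite. If $m(X_n)\to\infty$ as $n\to\infty$, then each diffeomorphism type occurs only finitely often among the interiors of the $X_n$, $n\geq0$.
\item[(ii)] If $X\subset X'$ is an orientation-preserving codimension-zero embedding that is surjective on $H_2$, then $m(X)\geq m(X')$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose surfaces $C_1,\dots,C_l$ of positive genus that generate $H_2(X)$. A nonzero admissible $k$ is nonzero on some $C_i$, so its divisibility is at most $2g(C_i)-2-[C_i]\cdot[C_i]$. Thus $m(X)$ is finite. It depends only on the oriented interior of $X$, and a connected manifold has only two orientations, so (i) follows. For (ii), an admissible homomorphism for $X'$ restricts to one for $X$ with the same image.
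\end{proof}

\begin{prop}\label{prop:chern}
Fix $j\in\{1,2\}$. Let $b$ be a band along $\alpha_j$ with sufficiently negative framing, and let $X_n=\Sigma(A_n\cup b)$. There is an integer $c$ such that every $X_n$ has a Stein structure whose first Chern class has divisibility $|c+4jn|$. In particular, $m(X_n)\to\infty$.
\end{prop}

\begin{proof}
We build the Stein structures by Legendrian handle attachment \cite{Eli,Gom}.

\smallskip
\emph{Step 1: a Stein structure on $W$.} Identify $T^2\times D^2$, preserving orientation, with the unit cotangent disk bundle of $T^2$. Its boundary carries the contact structure
\[\xi=\ker(\cos\theta\,d\varphi_1+\sin\theta\,d\varphi_2).\]
We may reparametrize $\partial D^2$ so that $\theta_1=\pi/2$ and $\theta_2=0$. Then $\ell_1$ and $\ell_2$ are Legendrian, and their contact framings are their torus framings.

Trivialize $\xi$ by $\partial_\theta$. Together with the radial vector field, $\partial_\theta$ gives an oriented basis of the vertical Lagrangian distribution. The induced trivialization of the determinant line bundle therefore extends over $T^2\times D^2$. We measure all rotation numbers against it. In particular $\rot(\ell_i)=0$.

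Form the Legendrian connected sums $\ell_1\#\Lambda_+$ and $\ell_2\#\Lambda_-$ in small Darboux balls. Their contact framings are $0+(-1)+1=0$, and their rotation numbers are $2$ and $-2$. By Lemma~\ref{lem:cover}, attaching Stein handles along them gives a Stein structure on $W$.

\smallskip
\emph{Step 2: the twist is a contactomorphism.} The vectors $(-\sin\theta,\cos\theta)$ with $\theta\in I$ span $\rr^2$. So there is a function $\beta$, supported in the interior of $I$, with
\[\int_I\beta(\theta)(-\sin\theta,\cos\theta)\,d\theta=2\pi(e_2-e_1).\]
After an isotopy, we may take $f$ to be the twist with $g'(\theta)=\beta(\theta)(-\sin\theta,\cos\theta)$. This twist preserves the contact form. It is supported away from $h_1$ and $h_2$, so it is a contactomorphism of $Y$. Also $f_*\partial_\theta=\partial_\theta+g'$, which is homotopic to $\partial_\theta$ through nowhere zero sections of $\xi$ by the linear homotopy. Hence $f$ preserves rotation numbers.

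\smallskip
\emph{Step 3: the band.} Attaching $b$ to the branch set attaches a 2-handle $h$ to the double cover along $\kappa=\kappa_j$. Lowering the framing of $b$ by one lowers that of $h$ by two \cite{AK}, \cite[\S6.3]{GS}. Make $\kappa$ Legendrian in $T^2\times\partial D^2$, away from $h_1$ and $h_2$. If the framing of $b$ is sufficiently negative, then after stabilizing $\kappa$ the framing of $h$ is one less than the contact framing. This condition does not involve $n$.

By Lemma~\ref{lem:cover}, $X_n$ is obtained from $W$ by attaching $h$ along the framed knot $f^{-n}(\kappa)$. Since $f$ is a contactomorphism, $X_n$ is Stein for every $n$.

\smallskip
\emph{Step 4: the Chern class.} Write $[\kappa]=a_1e_1+a_2e_2$ in $H_1(T^2\times D^2)$. By \eqref{eq:degree}, for a suitable orientation of $\kappa$,
\[[f^{-n}(\kappa)]=(a_1-jn)e_1+(a_2+jn)e_2.\]
Thus $H_2(X_n)$ is free on $[T^2]$ and a class $D_n$ that runs over the handles with multiplicities
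\[h-(a_1-jn)h_1-(a_2+jn)h_2.\]
The determinant line bundle is trivialized over $T^2\times D^2$, and the obstruction to extending the trivialization over a Stein 2-handle is the rotation number of its attaching circle \cite[Proposition~2.3]{Gom}. So $c_1(X_n)$ vanishes on $[T^2]$, and
\[\langle c_1(X_n),D_n\rangle=\rot(\kappa)-2(a_1-jn)+2(a_2+jn)=c+4jn,\]
where $c=\rot(\kappa)-2a_1+2a_2$. The last assertion follows from Theorem~\ref{thm:adj}.
\end{proof}

\section{The symplectic setting}\label{sec:symp}

For any contact form $\lambda$ defining $\xi_\st$, we identify $(\cc^2\setminus0,\omega_\st)$ with $(\rr\times S^3,d(e^t\lambda))$. A surface is \emph{cylindrical} where it is tangent to $\partial_t$. It suffices to construct symplectic surfaces in a region $\{t\leq t_0\}\cup\{0\}$ that are cylindrical near the boundary. Such surfaces can be extended along $\partial_t$ to a large round sphere and then rescaled into the unit ball.

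\begin{lem}\label{lem:annuli}
We may arrange that $L$ is transverse and that each $A_n$ is smoothly isotopic rel boundary to a symplectic annulus that is cylindrical near $L$.
\end{lem}

\begin{proof}
Choose $\lambda$ equal to $dz+y\,dx$ on a standard neighborhood $S^1\times\Delta$ of $\Lambda_+$, where $\Delta$ is a disk in the $(y,z)$-plane. Its product framing is $\tb(\Lambda_+)=-1$.

In $Q=\Delta\times[-1,0]$, with last coordinate $t$, take a $\mathsf U$-shaped arc $\gamma$ in the plane $z=0$. It descends along $y=-\delta$, crosses at $t=-\frac12$, and ascends along $y=\delta$. We round its corners so that $e^ty$ has positive derivative along $\gamma$. The symplectic form restricts to $d(e^ty)\wedge dx$ on $S^1\times\gamma$. So this annulus is symplectic and cylindrical near its boundary, which is positively transverse.

Since $\gamma$ is unknotted, we may identify $(Q,\gamma)$ with $(D^2\times[-1,1],\{0\}\times[-1,1])$ so that the closure of $\partial Q\setminus(\Delta\times\{0\})$ corresponds to $d$. We can also arrange that the coordinate $w$ is independent of $t$, and $s$ is a function of $t$, near the ends of $\gamma$. This identifies the ball $\{t\leq0\}\cup\{0\}$ with $B_J$, the piece $S^1\times Q$ with $N$, and $S^1\times\gamma$ with $A$.

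Now replace $\epsilon$ in \eqref{eq:An} by a positive function $\epsilon_n(s)$. Choose it to equal a constant $\epsilon_0$ near $s=\pm1$ and to equal $\epsilon_0/(1+|n|)$ on $[\frac14,\frac34]$, with $C^1$-norm at most a fixed multiple of $\epsilon_0$. The two local sheets of $A_n$ are then graphs over $A$ whose $C^1$-norms are bounded by a constant times $\epsilon_0$, uniformly in $n$. For small $\epsilon_0$, every $A_n$ is therefore symplectic and cylindrical near its boundary. That boundary is positively transverse and independent of $n$.
\end{proof}

To enlarge these annuli we use \cite[Lemma~3.2 and Remark~3.3]{H1}; see also \cite[\S2]{EG}. Each of the following is realized by a symplectic cobordism that is cylindrical near its ends: a transverse isotopy, the birth of a standard transverse unknot, and the insertion of a positive crossing between two adjacent parallel strands.

\begin{lem}\label{lem:band}
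Let $K$ be a transverse link and $\alpha$ an arc meeting $K$ exactly in its endpoints. For every sufficiently negative framing, the saddle cobordism given by a band along $\alpha$ can be realized by a symplectic cobordism that starts at $K$ and is cylindrical near its ends.
\end{lem}

\begin{proof}
Isotope $\alpha$ to a Legendrian arc. A neighborhood of $\alpha$, with the two adjacent pieces of $K$, is contactomorphic to a neighborhood of a radial segment joining two adjacent strands of a closed braid. Inserting a positive crossing there attaches a band with core $\alpha$. Its framing is determined by the contact framing of $\alpha$, and each Legendrian stabilization of $\alpha$ lowers it by one.
\end{proof}

The next lemma is a symplectic version, for links, of the invertible cobordisms of \cite{AR}. We write $\overline C$ for a concordance $C$ reflected in the interval direction.

\begin{lem}\label{lem:hyp}
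For any nonempty transverse link $K_0$, there are symplectic concordances $C$ from $K_0$ to infinitely many distinct hyperbolic links, with the following properties.
\begin{enumerate}
\item[(i)] The concordance $C\cup\overline C$ is smoothly isotopic rel boundary to $K_0\times[0,1]$.
\item[(ii)] If $S\subset B^4$ is bounded by $K_0$, then $S\cup C$ has the same knot group as $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $O$ be a small unknot split from $K_0$, and let $\alpha_0$ be a short trivial arc from $K_0$ to $O$. By Myers \cite[Theorem~1.1]{Mye}, $\alpha_0$ is homotopic rel endpoints, in the exterior of $K_0\cup O$, to an arc $\alpha$ such that the exterior $E'$ of $K_0\cup O\cup\alpha$ is \emph{excellent}. This means that $E'$ is Haken, irreducible, boundary-irreducible, atoroidal and anannular.

Fix a band along $\alpha$. Let $C_k$ consist of the birth of $O$ followed by the saddle along this band with its framing lowered by $k$. Let $K^{(k)}$ be the resulting link. By Lemma~\ref{lem:band}, $C_k$ can be made symplectic for large $k$.

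Let $\eta$ be a small circle around the band, and let $E$ be the exterior of $K^{(0)}\cup\eta$. Cutting $E$ along the twice-punctured disk bounded by $\eta$ gives $E'$. The two copies of this disk are pairs of pants in the genus two component of $\partial E'$. Their boundary curves are meridians of $\alpha$, of $K_0$ and of $O$, all of which are essential in $\partial E'$. So the two pairs of pants and their complement in $\partial E'$ are incompressible in $E'$. Myers' gluing lemma \cite[Lemma~2.1]{Mye} says that regluing an excellent manifold along such surfaces, of negative Euler characteristic, gives an excellent manifold. Hence $E$ is hyperbolic by Thurston's theorem.

The exterior of $K^{(k)}$ is the $\pm1/k$ filling of $E$ along $\eta$. For large $k$ it is hyperbolic, with volume less than and converging to that of $E$ \cite{Thu}. So infinitely many of the $K^{(k)}$ are distinct hyperbolic links.

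As observed in \cite{Zem}, the double $C_k\cup\overline C_k$ is obtained from $K_0\times[0,1]$ and a split unknotted 2-sphere by adding a tube along $\alpha$. Homotopic arcs in a 4-manifold are isotopic, and an orientation-compatible tube is determined up to isotopy by its core \cite{Boy}. So we may replace $\alpha$ by $\alpha_0$, which proves (i).

For (ii), the birth adds one generator to the knot group. The band adds a relation that depends only on the homotopy class of $\alpha$, and so identifies the new generator with a meridian of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
We first define symplectic surfaces $R_n\cong F$. If $F$ is an annulus, let $R_n=A_n$.

Otherwise $F$ is the boundary sum of a surface $F'$ with either a one-holed torus (set $j=1$) or a pair of pants (set $j=2$). Choose a band $b$ along $\alpha_j$ whose framing is negative enough for both Proposition~\ref{prop:chern} and Lemma~\ref{lem:band}. Realize $F'$ by a boundary sum $S'$ of standard surfaces for the torus links $T_{2,3}$ and $T_{2,2}$, or by a trivial disk if $F'$ is a disk. Set
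\[R_n=(A_n\cup b)\,\natural\,S'.\]
The boundary sum is formed symplectically using births and positive crossings, as in \cite[\S3]{H1}.

In all cases, let $C$ be any of the concordances given by Lemma~\ref{lem:hyp} for the common boundary of the $R_n$. Let $K$ be its hyperbolic end, and set $S_n=R_n\cup C$. Each $S_n$ is the union of $A_n$ with a symplectic cobordism that does not depend on $n$. So the $S_n$ are symplectic and have the same boundary $K$. By Proposition~\ref{prop:top}, those with $n\in q\zz$ are topologically isotopic rel boundary.

The knot group of $A_n$ is $\zz$ by \eqref{eq:group}. Attaching $b$ only adds a relation, and the boundary sum amalgamates with $\pi_1(B^4\setminus S')\cong\zz$ along a meridian. With Lemma~\ref{lem:hyp}(ii), this gives $\pi_1(B^4\setminus S_n)\cong\zz$.

It remains to show that each smooth equivalence class contains $S_n$ for only finitely many $n\geq0$, and that the same holds for the interiors of the covers when $\chi(F)<0$. The theorem then follows by passing to a subsequence of the nonnegative multiples of $q$.

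\smallskip
\emph{The case $\chi(F)<0$.} We have $\Sigma(R_n)=X_n\natural\,\Sigma(S')$. The second summand is a boundary sum of Milnor fibers of singularities of types $A_1$ and $A_2$, so it is Stein with $c_1=0$. Proposition~\ref{prop:chern} therefore gives $m(\Sigma(R_n))\geq|c+4jn|$. By Lemma~\ref{lem:hyp}(i) there are inclusions
\[\Sigma(R_n)\subset\Sigma(S_n)\subset\Sigma(R_n\cup C\cup\overline C)\cong\Sigma(R_n)\]
whose composite is the inclusion of the complement of a collar. Hence the second inclusion is surjective on $H_2$, and Lemma~\ref{lem:m}(ii) gives
\begin{equation}\label{eq:growth}
m(\Sigma(S_n))\geq|c+4jn|.
\end{equation}
By Lemma~\ref{lem:m}(i), each diffeomorphism type occurs only finitely often among the interiors of the $\Sigma(S_n)$. Smoothly equivalent surfaces have diffeomorphic covers, so this case is complete.

\smallskip
\emph{The case of the annulus.} Suppose that infinitely many $S_n$ are smoothly equivalent. Since $K$ is hyperbolic, the pair $(S^3,K)$ has finite mapping class group, by the theorems of Mostow and Waldhausen. So infinitely many of the pairs $(B^4,S_n)$ are diffeomorphic by maps that are isotopic to the identity on $(S^3,K)$. After adjusting in a collar, these maps are the identity on $S^3$.

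Attach $\overline C$ and use Lemma~\ref{lem:hyp}(i). This shows that infinitely many of the pairs $(B^4,A_n)$ are diffeomorphic rel boundary. Now attach a fixed band along $\alpha_1$ and take double covers. Infinitely many of the $X_n$ are then diffeomorphic, which contradicts Proposition~\ref{prop:chern} and Lemma~\ref{lem:m}(i).
\end{proof}

\section{The complex setting}\label{sec:complex}

\subsection{Complex curves in the 4-ball}

We use results of Boileau--Orevkov and Rudolph, in the form given in \cite[\S4.1--4.2]{H1}.

\begin{thm}[\cite{BO,R1,R2}]\label{thm:BO}
Let $S\subset B^4$ be a symplectic surface with positively transverse boundary $K$, and let $\hat\beta$ be a closed braid transversely isotopic to $K$. Then $(B^4,S)$ is diffeomorphic to $(D^2\times D^2,P)$ for a positively braided surface $P$ with boundary $\hat\beta$. Every positively braided surface is isotopic to the part of a smooth algebraic curve lying over $D^2$, by an isotopy that restricts to a braid isotopy on the boundary.
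\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Apply Theorem~\ref{thm:BO} to each $S_i$, with a fixed closed braid $\hat\beta$. After shrinking the second coordinate, the resulting algebraic curve meets the round ball in an isotopic surface. Its boundary is a closed braid isotopic to $\hat\beta$, hence is transversely isotopic to $K$.
\end{proof}

These complex curves are topologically isotopic to one another, because every orientation-preserving homeomorphism of $B^4$ is isotopic to the identity.

\subsection{Proper complex curves in $\cc^2$}

As in \cite{BKW,H2}, we place the curves in a Fatou--Bieberbach domain. Globevnik \cite{Glo} proved that, for $R>1$, there is a domain $\Omega\subset\{|z|<\max(R,|w|)\}$, biholomorphic to $\cc^2$, that meets the bidisk of radius $R$ in an arbitrarily small $C^1$-perturbation of $\{|z|<1,\ |w|<R\}$. Fix one such $\Omega$, with $R=2$. Then
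\[U=\Omega\cap\{|w|\leq1\}=\{(z,w):|w|\leq1,\ |z|<\sigma(\arg z,w)\}\]
for a positive $C^1$ function $\sigma$. Let $\Delta_0=U\cap\{w=0\}$, which is a Jordan domain in the $z$-plane.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Take the surfaces $S_i$ of Theorem~\ref{thm:main}, and choose $\hat\beta$ with an even number of strands. Let $P_i$ be the braided surfaces from Theorem~\ref{thm:BO}. The identifications of $(S^3,K)$ with $(\partial(D^2\times D^2),\hat\beta)$ fall into finitely many isotopy classes, since $K$ is hyperbolic. After passing to a subsequence, the $P_i$ are therefore topologically isotopic rel boundary.

The algebraic model of $P_i$ extends without new branch points over a slightly larger open disk. Pull it back by a Riemann map from a Jordan domain $\Delta_i\supset\overline{\Delta}_0$ onto that disk. By the Carath\'eodory kernel theorem, if $\Delta_i$ is close enough to $\Delta_0$, then the preimage of $D^2$ lies in $\Delta_0$. Now shrink the $w$-coordinate. This gives a complex curve $P_i'\subset\Delta_i\times\{|w|<\delta_i\}$, braided over $\Delta_i$, with $\delta_i$ as small as we like. For small $\delta_i$, the set $\Omega\cap\{|w|\leq\delta_i\}$ projects into a compact subset of $\Delta_i$. So $C_i=P_i'\cap\Omega$ is a properly embedded complex curve in $\Omega\cong\cc^2$.

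\smallskip
\emph{Topological isotopy.} For $\tau\in[0,1]$, let $U_\tau=\{|w|\leq1,\ |z|<\sigma(\arg z,\tau w)\}$. These domains interpolate between $\Delta_0\times D^2$ and $U$. For small $\delta_i$, the tangent planes of $P_i'$ near $\partial\Delta_0$ are nearly horizontal, so $P_i'$ is transverse to every $\partial U_\tau$. Radial rescaling identifies each $\overline U_\tau$ with $D^2\times D^2$, independently of $i$. By isotopy extension, the closure of $C_i$ is then carried to $P_i$ by a topological isotopy of $\overline U\cong D^2\times D^2$ that is fixed along $\{|w|=1\}$. Hence the $C_i$ are diffeomorphic to the interior of $F$, and they are topologically isotopic in $U$ rel $\{|w|=1\}$. These isotopies extend by the identity over $\Omega$.

\smallskip
\emph{Smooth inequivalence.} Let $\Omega_i$ be the double cover of $\Omega$ branched along $C_i$, and put $E=\Omega\cap\{|w|\geq1\}$. Both $\Omega$ and $U$ are contractible, so $U\cap E\to E$ is a homology equivalence by Mayer--Vietoris. The cover is trivial over $E$, because the number of strands is even. A second application of Mayer--Vietoris gives $H_2(\Omega_i)\cong H_2(\Sigma(S_i))$. In particular, $m(\Omega_i)$ is defined.

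Restrict $P_i'$ to a slightly smaller disk, and extend it to a smooth braided surface $P_i''$ over all of $\cc$. We do this inside $\{|w|<\delta_i\}$ and with no new branch points, so that $P_i''\cap\Omega=C_i$. The pair $(\cc^2,P_i'')$ is diffeomorphic to the interior of $(B^4,S_i)$. Thus $\Omega_i$ embeds in the interior of $\Sigma(S_i)$. For small $\delta_i$, the domain $\Omega$ contains the product of $\{|w|\leq\delta_i\}$ with a closed disk containing all the branch points. The cover of this product carries the homology of $\Sigma(S_i)$, so the embedding is surjective on $H_2$.

By Lemma~\ref{lem:m}(ii) and \eqref{eq:growth}, $m(\Omega_i)\to\infty$. Hence infinitely many of the $C_i$ are pairwise smoothly inequivalent.
\end{proof}

\subsection{Stein fillings}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
Give $W$ the Stein structure from the proof of Proposition~\ref{prop:chern}. Let $f$ be the contactomorphism of $Y=\partial W$ constructed there, and let $\kappa\subset Y$ be the Legendrian knot used for $j=1$. By Lemma~\ref{lem:cover}, $W$ is a simply connected 2-handlebody with $H_2(W)\cong\zz$, so it is homotopy equivalent to $S^2$.

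We build a Weinstein cobordism $Z$ from $Y$, with all handles attached away from $\kappa$. First attach a 1-handle. By \cite[Theorem~1.1]{Mye}, the circle $S^1\times\{pt\}\subset Y\#(S^1\times S^2)$ is homotopic to a hyperbolic knot. Attach a 2-handle along this knot, with framing so negative that the handle is Weinstein and the new boundary $Y'$ is hyperbolic \cite{Thu}. The two handles cancel homotopically.

Let $V_n=W\cup_{f^n}Z$. These manifolds are homotopy equivalent to $S^2$, and they are Stein fillings of the same contact structure on $Y'$. Smoothly, $V_n=\Sigma(A_n)\cup Z$. By Proposition~\ref{prop:top}, the $V_n$ with $n\in q\zz$ are homeomorphic.

Suppose that infinitely many $V_n$ with $n\geq0$ are diffeomorphic. The mapping class group of $Y'$ is finite \cite{Gab}, so infinitely many of them are diffeomorphic rel boundary. They remain diffeomorphic after attaching the Stein handle $h$ along $\kappa\subset Y'$. But $V_n\cup h$ is obtained from the Stein domain $X_n$ by attaching a homotopically cancelling pair of Stein handles. Its first Chern class therefore has divisibility $|c+4n|$. This contradicts Theorem~\ref{thm:adj} and Lemma~\ref{lem:m}(i). So a subsequence of the $V_n$ with $n\in q\zz$ has the required properties.
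\end{proof}

\end{document}
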